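\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Short proofs, and a counterexample, for analytic actions of $SL(n,\Z)$ on tori and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We give short proofs of the rigidity theorems announced by Zeghib in 1999 for analytic actions of finite index subgroups of $SL(n,\Z)$. We obtain the $C^1$ local rigidity of the standard action on $T^n$ times any trivial action, and the full statement for spheres. Two further assertions about the torus, including its homotopical rigidity, are false. We construct a counterexample and prove a corrected form of one of them.}

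\bigskip
\noindent{\bf Abridged version}

\medskip
Zeghib \cite{Ze} proposed to prove rigidity by linearizing an analytic action at a fixed point and spreading the linearization with the group. One must then understand how the resulting chart overlaps itself, which he does with Ratner's theorem. We use transvections instead. A change of charts commutes with so many of them that its derivative must be scalar. On the torus, this identifies the charts with local inverses of the Franks semiconjugacy, and the charts fit together into an action of $\R^n$.

The main theorem of \cite{Ze} (Theorem 1 of its English version) makes three assertions about the standard action $\rho_0$ on $T^n$:
\begin{itemize}
\item[(i)] its products with trivial actions are locally rigid;
\item[(ii)] its conjugacy class is open and closed in the $C^1$ topology, and closed in the $C^0$ topology;
\item[(iii)] up to an automorphism, it is the only faithful action with a fixed point in the support of a finite non-atomic invariant measure.
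\end{itemize}
We prove (i) and the openness in (ii) in full. \emph{The closedness assertions in} (ii), \emph{and assertion} (iii), \emph{are false}, so the theorem cannot be proved as stated. The following statement replaces it.

\begin{theorem}\label{A}
Let $\Gamma$ have finite index in $SL(n,\Z)$, $n\ge3$.

{\rm i)} Let $N$ be a closed analytic manifold. Every analytic action on $T^n\times N$ that is $C^1$-close enough to $\rho_0\times\id$ is analytically conjugate to it. In particular the conjugacy class of $\rho_0$ is $C^1$-open.

{\rm ii)} There is a path $(\rho_t)_{0\le t\le1}$ of analytic actions on $T^n$, continuous in the $C^\infty$ topology, such that $\rho_t$ is analytically conjugate to $\rho_0$ for $t<1$, while $\rho_1$ is not topologically transitive. The action $\rho_1$ is faithful, and it has a fixed point in the support of a non-atomic invariant probability.

{\rm iii)} Let a faithful analytic action on $T^n$ fix a point $m$ in the support of a finite non-atomic invariant measure. Then the derivative representation $r$ at $m$ is standard or dual on a finite index subgroup, and preserves a lattice $\Lambda\subset T_mT^n$. On an invariant open neighbourhood of $m$, the action is analytically conjugate to the action induced by $r$ on $T_mT^n/\Lambda$ minus finitely many rational points.
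\end{theorem}

The companion theorem of \cite{Ze} is true as stated.

\begin{theorem}\label{B}
Let $\Gamma$ have finite index in $SL(n+1,\Z)$, $n\ge3$. Among analytic actions on $S^n$, the analytic conjugacy class of the projective action is $C^1$-open and $C^0$-closed, hence also $C^1$-closed.
\end{theorem}

\noindent\hrulefill

\medskip
Manifolds have no boundary, and closeness of actions is measured on a finite generating set. No statement of \cite{Ze} is used. We rely on the following classical results, where $\Delta$ has finite index in $SL(n,\Z)$, $n\ge3$.

\begin{itemize}
\item[(L)] An analytic action of $\Delta$ is analytically linearizable at each fixed point (Cairns--Ghys \cite{CG}).
\item[(M)] Normal subgroups of $\Delta$ are finite or of finite index. Every finite-dimensional real representation of $\Delta$ has $H^1=0$, and agrees on a finite index subgroup with a representation of $SL(n,\R)$ (Margulis \cite{Ma}). By Weil \cite{We}, it is therefore conjugate to all nearby representations.
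\item[(S)] If a finitely generated group acts fixing $m$, and its $H^1$ with coefficients in the tangent space at $m$ vanishes, then every $C^1$-close action has a fixed point near $m$ (Stowe \cite{St}).
\item[(T)] For $q\ge1$, the matrices $I+qE_{ij}$, $i\ne j$, generate a finite index subgroup of $SL(n,\Z)$ (Tits \cite{Ti}). This is needed only for the sphere.
\end{itemize}

\paragraph{1. Linearizing charts and their overlaps.}
Let $\Delta$ act on $\R^n\times\R^d$ by $\gamma(x,y)=(\gamma x,y)$, and let $\rho$ be an analytic action of $\Delta$ on a manifold $M$ of dimension $n+d$. A \emph{chart} is an equivariant analytic local diffeomorphism
$$\Phi:\Omega\times V\to M,$$
where $\Omega\subset\R^n$ is an invariant open neighbourhood of $0$ and $V\subset\R^d$ is a ball about $0$. Its \emph{centre} is $\Phi(0,0)$. A fixed point is \emph{standard} if its derivative representation is conjugate to $\R^n\times\R^d$.

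Every standard fixed point is the centre of a chart. Indeed, (L) gives a linearization $\phi$ on a product of balls $B\times V$. The maps $\phi\circ\gamma$ and $\rho(\gamma)\circ\phi$ agree near $0$, hence on the convex set $(B\cap\gamma^{-1}B)\times V$. So $\Phi(\gamma x,y)=\rho(\gamma)\phi(x,y)$ is well defined on $\Delta B\times V$. The idea of spreading $\phi$ in this way is Zeghib's.

\begin{lemma}\label{euclid}
The set $\Omega$ contains every vector that lies on no rational line. Its image in $T^n$ omits only finitely many points, all rational.
\end{lemma}

\begin{proof}
As $\Delta$ has finite index, $\Omega$ contains every vector whose $SL(n,\Z)$-orbit comes close enough to $0$. By Euclid's algorithm, this holds for vectors on no rational line. It also holds for $k/l$ when $k\in\Z^n$ is primitive and $l$ is large. A point of $T^n$ of infinite order has a lift of the first kind, and a point of order $l$ has a lift $k/l$ with $k$ primitive.
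\end{proof}

A \emph{transvection} is a map $I+v\otimes\xi:x\mapsto x+\xi(x)v$ with $\xi(v)=0$. We use the usual polynomial argument for unipotent elements.

\begin{lemma}\label{jets}
Let $u^t$ be the flow induced by $I+t\,v\otimes\xi$ on $\R^n\times\R^d$, or on a sphere of rays. Let $f$ be an analytic germ at $a$, where $a$ and $f(a)$ are fixed by the flow. If $f$ commutes with $u^1$, it preserves the generating vector field.
\end{lemma}

\begin{proof}
In affine coordinates, each Taylor coefficient at $a$ of $f\circ u^t-u^t\circ f$ is a polynomial in $t$. It vanishes on $\Z$, hence identically.
\end{proof}

The next proposition takes the place of Ratner's theorem.

\begin{proposition}\label{overlap}
Let $\Phi,\Phi'$ be charts with $\Phi(a)=\Phi'(a')$. The germ $f=\Phi'^{-1}\circ\Phi$ sending $a$ to $a'$ has the form
$$f(x,y)=\big(c(y)x+e(y),\,g(y)\big),\qquad c(y)\in\R^*.$$
For these values of $y$, the identity $\Phi=\Phi'\circ f$ holds at every $x$ where both sides are defined.
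\end{proposition}

\begin{proof}
Represent $f$ on a convex neighbourhood $W$ of $a$. Take $(v,y)\in W$ with $v\in\Q^n\setminus\{0\}$, and write $f(v,y)=(w,y')$.

The covectors $\xi$ such that $I+v\otimes\xi$ is a transvection of $\Delta$ form a group of rank $n-1\ge2$. These transvections fix $(v,y)$, so
$$\Phi'(w+\xi(w)v,\,y')=\Phi'(w,y').$$
Since $\Phi'$ is locally injective, the numbers $\xi(w)$ form a discrete subgroup of $\R$. Hence $\xi(w)=0$ for some $\xi\ne0$.

This transvection fixes both $(v,y)$ and $(w,y')$, so it commutes with the germ of $f$ at $(v,y)$. By Lemma \ref{jets}, $f$ preserves the field $(\xi(x)v,0)$ near that point. By analytic continuation, $Df\cdot(v,0)$ is a multiple of $(v,0)$ \emph{at every point of $W$}.

The vectors $v$ considered are dense in an open set. Therefore $\partial_xf=(cI,0)$ for some function $c$, and symmetry of second derivatives gives $\partial_xc=0$. This proves the first assertion.

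For fixed $y$, Lemma \ref{euclid} shows that both sides of the identity are defined on an open set whose complement lies in countably many lines. That set is connected because $n\ge3$.
\end{proof}

\paragraph{2. An example.}
We prove Theorem \ref{A}\,ii). Let $F\subset T^n$ be the set of points of order exactly $2$. Scale the flat metric so that the closed balls of radius $2$ about the points of $F\cup\{0\}$ are embedded and disjoint. Let $K$ be the union of the closed unit balls about $F$.

Choose a smooth function $a(s,r)$, for $s\in[0,1]$ and $r\ge0$, with
$$a=r\quad(r\le\tfrac12\ \text{or}\ r\ge2),\qquad a=(r-1)^2+s\quad(|r-1|\le\tfrac14),$$
and with $a>0$ for $r>0$ except at $(s,r)=(0,1)$. Let $\psi_s^t$ be the flow of $a(s,r)\partial_r$. The formula
$$\alpha_s(\gamma)(r\theta)=\psi_s^{\log|\gamma\theta|}(r)\,\frac{\gamma\theta}{|\gamma\theta|},\qquad|\theta|=1,$$
defines actions of $SL(n,\R)$ on $\R^n$. Each $\alpha_s(\gamma)$ is linear near $0$ and is jointly smooth in $s$ and the point.

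The radial map $r\mapsto2\exp\int_2^rdu/a(s,u)$ is the identity for $r\ge2$ and conjugates $\alpha_s$ to the linear action. For $s>0$ it is a diffeomorphism of $\R^n$. For $s=0$ it is a diffeomorphism from $\{r>1\}$ to $\R^n\setminus\{0\}$. Applying it around each point of $F$ gives diffeomorphisms $h_s$ of $T^n$ for $s>0$, and $h_0:T^n\setminus K\to T^n\setminus F$.

Put $\beta_s=h_s^{-1}\rho_0h_s$, and define $\beta_0$ on $K$ by
$$\beta_s(\gamma)(p+x)=\gamma p+\alpha_s(\gamma)x,\qquad p\in F.$$
For fixed $\gamma$, this formula is valid on a neighbourhood of $\{0\}\times K$ in $[0,1]\times T^n$. So $\beta_s(\gamma)$ is smooth on all of $[0,1]\times T^n$.

The action $\beta_0$ is analytic in the following atlas:
\begin{itemize}
\item outside $K$, use $h_0$;
\item on the shells $|r-1|<\frac14$, use the original coordinates;
\item in the open unit balls, use a radial map conjugating $a(0,r)\partial_r$ to $r\partial_r$.
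\end{itemize}
The transitions are analytic because $a$ is analytic on the shells. Diffeomorphic closed analytic manifolds are analytically diffeomorphic (Morrey--Grauert \cite{Gr}). Hence $g\beta_0g^{-1}$ is analytic in the usual sense for some smooth diffeomorphism $g$.

This action is the $C^\infty$ limit of the conjugates of $\rho_0$ by $gh_s^{-1}$. Smooth these maps with the heat kernel, at a sufficiently small time depending continuously on $s$. We obtain a path of analytic diffeomorphisms $g_s$, $0<s\le1$, with $g_s\rho_0g_s^{-1}\to g\beta_0g^{-1}$ in $C^\infty$. Conjugating by $g_1^{-1}$ and setting $t=1-s$ gives the required path.

Finally, $\beta_0$ preserves the interior of $K$, so it is not topologically transitive. It is faithful, it preserves the pull-back of Haar measure by $h_0$, and it fixes the point $0$ of the support of that measure. \hfill$\square$

\medskip
The insertion of such disks in $T^n$ is due to Fisher and Melnick \cite{FMe}, following Uchida \cite{Uc} and Katok--Lewis \cite{KL}. Their examples already contradict (iii). What we add is the saddle-node in $a$, which makes the example a limit of conjugates of $\rho_0$. The example also shows that the linearization domains of two periodic points on a torus can be disjoint, contrary to a step in \cite{Ze}.

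\paragraph{3. Dimension $n$.}
We prove Theorem \ref{A}\,iii). By (L) and analytic continuation, $r$ is faithful. By (M), it is standard or dual on a finite index subgroup $\Delta$. Identify $\Delta$ with $r(\Delta)\subset SL(n,\Z)$, and take a $\Gamma$-equivariant chart $\Phi:\Omega=r(\Gamma)B\to T^n$ centred at $m$.

The chart is not injective. Otherwise the measure would pull back to a nonzero finite non-atomic invariant measure on $\Omega$. By Poincar\'e recurrence this would be carried by the fixed hyperplane of every transvection of $\Delta$, hence by $\{0\}$.

Let $G$ be the group of maps $f(x)=cx+e$, $c\in\R^*$, such that $\Phi\circ f=\Phi$ where defined. It is normalized by $r(\Gamma)$. By Proposition \ref{overlap}, two points have the same image exactly when they lie in the same $G$-orbit. So $G$ contains some $f\ne\id$, and $e\neq0$ because $\Phi$ is injective near $0$.

The commutator of $f$ with an element of $\Delta$ moving $e$ is a nonzero translation. The translations in $G$ form a discrete $r(\Gamma)$-invariant group $\Lambda$, which is therefore a lattice. Since $G$ normalizes $\Lambda$, we always have $c=\pm1$. Extending $\Phi$ by $G$-invariance embeds $G\Omega/G$ in $T^n$. By Lemma \ref{euclid}, applied in a basis of $\Lambda$, the set $G\Omega$ omits only finitely many points modulo $\Lambda$, all rational.

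It remains to exclude $c=-1$. In that case a small sphere about $e/2$ would project to an embedded $\R P^{n-1}$ in $T^n$, which lifts to $\R^n\subset S^n$. By Mayer--Vietoris, the generator of $H^1(\R P^{n-1};\Z/2)$ would extend over one of the two complementary regions. Its $(n-1)$st power would then vanish on the boundary, which is false. \hfill$\square$

\paragraph{4. Dimension $n+d$: normalizing the charts.}
Let $M=T^n\times N$, where $N$ is closed and connected of dimension $d\ge0$. Let $\rho$ be an analytic action $C^1$-close to $\rho_0\times\id$. In particular each $\rho(\gamma)$ is homotopic to $\gamma\times\id$.

Fix $q$ such that $I+qE_{ij}\in\Gamma$ for all $i\neq j$. Fix a hyperbolic $A\in\Gamma$, congruent to $I$ modulo $q$, whose unstable space $E^u$ is a line. We ask that $A$ expand $E^u$, and $A^{-1}$ expand $E^s$, by a factor at least $3$. By Rouch\'e's theorem, a suitable power of the companion matrix of $X^n-3X^{n-1}-1$ will do.

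The following is Franks' semiconjugacy \cite{Fr}, together with the usual cone argument.

\begin{lemma}\label{franks}
There is a continuous map $h:M\to T^n$, $C^0$-close to the projection, such that $h\rho(A)=Ah$ and $(h,\pr_N):M\to T^n\times N$ is a homeomorphism.
\end{lemma}

\begin{proof}
Lift $\rho(A)$ to a map $f$ of $\widetilde M=\R^n\times N$ whose first component is $Ax+\epsilon^u+\epsilon^s$. Here $\epsilon^u$ and $\epsilon^s$ are small periodic functions with values in $E^u$ and $E^s$. Then
$$\tilde h=x+\sum_{k\ge0}A^{-k-1}\epsilon^u\circ f^k-\sum_{k\ge1}A^{k-1}\epsilon^s\circ f^{-k}$$
satisfies $\tilde hf=A\tilde h$ and descends to a map $h$.

For two distinct points of $\widetilde M$, let $D$ be the largest of their distances in the factors $E^u$, $E^s$, $N$. Suppose that $D$ is attained in $E^u$. After applying $f$, that distance is at least $(3-\eta)D$ and the other two are at most $(1+\eta)D$, with $\eta$ small. So the $E^u$-distance stays largest and tends to infinity under iteration. Since $\tilde h-x$ is bounded, the two points have different images under $\tilde h$. If $D$ is attained in $E^s$, argue with $f^{-1}$.

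One of these cases applies when the $N$-coordinates agree. Thus $(h,\pr_N)$ is injective, and it is a homeomorphism by invariance of domain.
\end{proof}

The fibres $N_x=h^{-1}(x)$ are therefore graphs over $N$ depending continuously on $x$. Call a chart centred on $N_p$ \emph{normalized} if $h\Phi(x,y)=p+x$ in $T^n$.

\begin{proposition}\label{normal}
Let $\Delta\subset\Gamma$ have finite index and fix $p\in T^n$. Suppose that $\rho(\Delta)$ has a standard fixed point in $N_p$. Then every point of $N_p$ is fixed by $\Delta$ and is the centre of a normalized chart.
\end{proposition}

\begin{proof}
Replace $A$ by a power lying in $\Delta$, and move the origin of $T^n$ to $p$.

\emph{The fibre is fixed.} The map $h$ sends fixed points of $\Delta$ into the finite set of fixed points of $A$. So
\begin{equation}\label{fibre}
\text{a connected set of fixed points of $\Delta$ lies in a single fibre.}
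\end{equation}
Near a standard fixed point in $N_p$, the fixed set is a $d$-manifold, which is thus open in $N_p$. By (L), the derivative representation is locally constant, up to conjugacy, on the fixed set. So the standard fixed points form an open and closed subset of $N_p$, and fill it.

\emph{Charts overlap.} Work in $\widetilde M$, with deck transformations $m\mapsto m+z$, $z\in\Z^n$. Lift $h$ to $\tilde h$. Lift the action of $\Delta$ so that it fixes $\tilde h^{-1}(0)$ pointwise. Then
$$\rho(\gamma)(m+z)=\rho(\gamma)m+\gamma z,\qquad\tilde h\rho(A)=A\tilde h.$$
The charts of $\widetilde M$ centred on $\tilde h^{-1}(0)$ cover the preimage under $\tilde h$ of a small ball. Let $\Phi$ be one of them.

The set $\tilde h\Phi(E^u\times\{0\})$ lies in $E^u$, because its points tend to $0$ under $A^{-k}$. It is connected and $A$-invariant. It is not $\{0\}$, because $\Phi(x,0)$ is not fixed for small $x\ne0$. So it contains a half-line, and a half-line from $0$ passes arbitrarily close to nonzero points of $\Z^n$.

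Hence $\Phi(\Omega\times\{0\})$ meets the image of $\Phi'+z$, for some chart $\Phi'$ and some $z\neq0$. Proposition \ref{overlap}, applied in $M$, gives
$$\Phi(x,y)=\Phi'\big(c(y)x+e(y),\,g(y)\big)+z$$
for $y$ near $0$ and all $x$ where both sides are defined.

\emph{Periods.} Conjugating this identity by $\gamma\in\Delta$ replaces $e,z$ by $\gamma e,\gamma z$. Comparing the two identities gives
\begin{equation}\label{period}
\Phi(x+b,y)=\Phi(x,y)+k,
\end{equation}
with $b=b(y)=(\gamma e(y)-e(y))/c(y)$ and $k=z-\gamma z$. Choose $\gamma$ so that $k\ne0$.

Fix $y$. The pairs $(b,k)\in\R^n\times\Z^n$ for which \eqref{period} holds wherever defined form a $\Delta$-invariant group, in which $b$ determines $k$. The vectors $b$ form a discrete group $\Lambda$, because $\Phi$ projects to a local diffeomorphism into $M$. By irreducibility $\Lambda$ is a lattice. The map $b\mapsto k$ commutes with $\Delta$, so it is a scalar $\lambda(y)$. The particular relation $\lambda(y)b(y)=z-\gamma z$ shows that $\lambda$ is analytic and nowhere zero.

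The function $\psi(x)=\tilde h\Phi(x,y)-\lambda(y)x$ is $\Lambda$-periodic and satisfies $\psi(Ax)=A\psi(x)$. Each $x\in\Omega\cap\Q\Lambda$ is $A$-periodic modulo $\Lambda$. So $\psi(x)$ is fixed by a power of $A$, and is zero. By density, $\psi=0$. The chart $\Phi(x/\lambda(y),y)$, restricted to a smaller domain and projected to $M$, is normalized.
\end{proof}

\paragraph{5. First application: rigidity on the torus.}
We prove Theorem \ref{A}\,i), treating each component of $N$ separately. Write $\Gamma_p$ for the stabilizer of $p\in T^n$.

\emph{Step 1: finitely many fixed fibres.} Let $p$ be one of $0,e_1/q,\dots,e_n/q$, and fix $y_0\in N$. By (S) and (M), $\rho(\Gamma_p)$ has a standard fixed point near $(p,y_0)$. Its image under $h$ is fixed by $A$ and close to $p$, so equals $p$. Proposition \ref{normal} therefore applies to $p$ and $\Gamma_p$. The closeness required of $\rho$ involves only these finitely many groups and the element $A$.

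\emph{Step 2: $h$ is equivariant.} There is a ball $B$ about $0$ in $\R^n$ with the following property:
\begin{quote}
$(*)$ for $x\in B$, every point of $N_x$ is $\Phi(x,y)$ for some normalized $\Gamma$-chart $\Phi$ centred on $N_0$.
\end{quote}
These charts also cover $h^{-1}(A^kB)$ for all $k$, and the union of those sets is dense in $M$. The relation $h\rho(\gamma)=\gamma h$ holds on the charts, hence on $M$. It follows that $(*)$ holds for all $x\in\Gamma B$. By Lemma \ref{euclid}, only some rational fibres remain to be covered.

\emph{Step 3: the rational fibres.} Let $p\in\Q^n$, and let $u\in\Gamma$ be a transvection whose fixed hyperplane $\Pi$ contains $p$. By $(*)$, $\rho(u)$ fixes $N_x$ pointwise for $x\in\Pi\cap\Gamma B$. These $x$ are dense in $\Pi$, by Lemma \ref{euclid} and $\dim\Pi\geq2$. So $\rho(u)$ fixes $N_p$ pointwise.

The kernel of the action of $\Gamma_p$ on $N_p$ is thus infinite, and has finite index by (M). Pick $m\in N_p$. Choose a finite index subgroup $\Delta$ of this kernel whose derivative representation at $m$ extends to $SL(n,\R)$. By (L) and \eqref{fibre}, the fixed set of $\Delta$ near $m$ is $N_p$, of dimension $d$. So the representation is the sum of a trivial one of dimension $d$ and either $\R^n$ or its dual.

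In the dual case, the stabilizer in $\Delta$ of a nonzero rational covector would fix an arc through $m$ that is not fixed by $\Delta$. That stabilizer has only finitely many fixed points in $T^n$, so the arc would lie in $N_p$, a contradiction. Hence $m$ is standard, and Proposition \ref{normal} applies.

\emph{Step 4: conclusion.} Normalized charts now cover $M$. Apply Proposition \ref{overlap} to any two of them, using the intersection of their groups. Normalization forces $c=1$, so the fields $\partial/\partial x_i$ of the different charts agree. They generate an analytic action $(x,m)\mapsto x\cdot m$ of $\R^n$ on $M$, with
$$h(x\cdot m)=x+h(m),\qquad\rho(\gamma)(x\cdot m)=(\gamma x)\cdot\rho(\gamma)m.$$
The second relation holds because its infinitesimal form holds on the dense set of Step 2.

Take $p=e_j/q$ and $u=I+qE_{ij}$ with $i\ne j$. By Step 1, $\rho(u)$ fixes $N_0$ and $N_p$ pointwise. So for $y\in N_0$,
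$$p\cdot y=\rho(u)(p\cdot y)=(p+e_i)\cdot y.$$
Thus $\Z^n$ fixes $N_0$ pointwise. The map $(x,y)\mapsto x\cdot y$ descends to an analytic diffeomorphism $T^n\times N_0\to M$ conjugating $\rho_0\times\id$ to $\rho$.

Finally, $\pr_N:N_0\to N$ is an analytic bijection. It is an immersion, because $D\rho(A)$ fixes the vectors tangent to $N_0$ and fixes no nonzero vector tangent to the factor $T^n$. So $N_0$ is analytically diffeomorphic to $N$. \hfill$\square$

\medskip
For smooth local rigidity on $T^n$ see Hurder \cite{Hu} and Katok--Lewis--Zimmer \cite{KLZ}, and for products see Ni\c tic\u a--T\"or\"ok \cite{NT} and Fisher--Margulis \cite{FMa}. Zeghib sketches the analytic case for $\Gamma=SL(n,\Z)$, $n\ge6$ and $N$ a point. He finds periodic points in the holes by counting intersections of fixed submanifolds, and Step 3 replaces that count.

The closest antecedent of Proposition \ref{normal} is due to Katok and Rodriguez Hertz \cite{KR}. For $d=0$, and given a suitable invariant measure, they identify the Franks map with the inverse of a linearization. They use cocycle superrigidity and measure rigidity of Cartan actions, neither of which is needed here. Rodriguez Hertz and Wang \cite{RW} have recently classified all analytic lattice actions in dimension $n$, by much deeper methods.

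\paragraph{6. Second application: rigidity on the sphere.}
Now $\Gamma$ has finite index in $SL(n+1,\Z)$, with basis $e_0,\dots,e_n$, and $\sigma$ is its action on the sphere $S^n$ of rays. Let $P$ be the stabilizer of $e_0$. For a character $\chi:\Gamma\to\{\pm1\}$, put $\sigma_\chi(\gamma)=\chi(\gamma)\gamma$.

\begin{proposition}\label{sphere}
Let $\rho$ be an analytic action on $S^n$ with infinite image, such that $\rho(P)$ has a fixed point $m$. Then $\rho$ is analytically conjugate to some $\sigma_\chi$.
\end{proposition}

\begin{proof}
By (M), the kernel of $\rho$ is finite.

\emph{The germ at $m$.} In the affine chart $x_0=1$, the group $P$ contains a finite index subgroup $L$ of $SL(n,\Z)$. It also contains a group $U$, normalized by $L$, of maps $x\mapsto x/(1+\nu(x))$, where $\nu$ runs over a lattice of covectors. Shrink $L$ and use (L) and (M). Then $\rho(L)$ is linear near $m$, given by a nontrivial representation $W$ of $SL(n,\R)$ of dimension $n$.

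The group $D_m\rho(U)$ is abelian and normalized by a Zariski dense subgroup of $SL(W)$, so it consists of scalars. Replace $U$ by its finite index subgroup $[L,U]$. Its elements are now tangent to the identity at $m$, and have formal logarithms $X_\nu$.

For $k\geq2$, the part of degree $k$ of $X_\nu$ defines an equivariant linear map $(\R^n)^*\to S^kW^*\otimes W$. The target is the sum of $S^{k-1}W^*$ (the radial fields) and an irreducible representation of dimension greater than $n$. As $U$ acts nontrivially, we get $W=\R^n$ and $X_\nu=-c\,\nu(x)x$ with $c\ne0$. Rescale so that $c=1$. This gives a germ $(S^n,e_0)\to(S^n,m)$ conjugating $\sigma$ to $\rho$ on $LU$.

Spread this germ from a small convex cap as in \S1. Every point other than $-e_0$ can be moved into the cap by $U$. We obtain an $LU$-equivariant analytic local diffeomorphism $\Phi:S^n\setminus\{-e_0\}\to S^n$.

\emph{One more element.} Choose $q$ so that all $u_{ij}=I+qE_{ij}$ lie in $\Gamma$, and lie in $LU$ when $j\ge1$. Let $S$ be generated by the $u_{ij}$ with $j\ge2$. The element $w=u_{10}$ fixes $e_1$, normalizes $S$ and commutes with $u_{12}$. So $\rho(w)$ preserves the compact analytic set
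$$Y=\{y:\ \rho(S)y=y,\ D_y\rho(u_{12})=I\}.$$
For $\sigma$ the corresponding set is $\{\pm e_1\}$, so $\Phi(e_1)$ is isolated in $Y$. A compact analytic set has only finitely many isolated points. After replacing $w$ by a power, $\rho(w)$ therefore fixes $\Phi(e_1)$.

The germ $f=w^{-1}\Phi^{-1}\rho(w)\Phi$ fixes $e_1$ and commutes with $S$. Use coordinates $(x_0,x_2,\dots,x_n)$ on $\{x_1=1\}$, and let $R$ be the radial field. By Lemma \ref{jets}, $f$ preserves $x_j\partial_0$, $x_j\partial_i$ and $x_jR$ for distinct $i,j\ge2$. The first two families give
$$f_j=x_j\partial_0f_0,\qquad\partial_0f_j=0,\qquad\partial_if_0=0,$$
so $f=\lambda\,\id$. The third family gives $\lambda=1$.

Hence $\rho(w)\Phi w^{-1}$ agrees with $\Phi$ on their connected common domain. Together they define a local diffeomorphism of $S^n$, that is, a diffeomorphism. It is equivariant under $LU$ and $w$. These generate a group containing a power of every $u_{ij}$ (for $u_{j0}$, use $[u_{j1},w]$), which has finite index by (T).

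We may thus assume that $\rho=\sigma$ on a normal subgroup $\Gamma'$ of finite index. Each $\gamma^{-1}\rho(\gamma)$ commutes with $\Gamma'$. It sends every rational ray to a ray with the same stabilizer, hence to itself or its opposite. By continuity it is $\pm\id$.
\end{proof}

\begin{lemma}\label{sign}
If $\chi\ne\chi'$, then $\sigma_\chi$ is not a $C^0$ limit of conjugates of $\sigma_{\chi'}$.
\end{lemma}

\begin{proof}
Take a non-scalar $\gamma_0$ with $\chi(\gamma_0)\ne\chi'(\gamma_0)$. Take a transvection $u=I+v\otimes\xi$ in both kernels with $\xi(\gamma_0v)\ne0$. For large $|k|$, the matrix $\gamma=\gamma_0u^k$ has a simple dominant eigenvalue with the sign of $k\,\xi(\gamma_0v)$. Choose $k$ so that the dominant eigenvalue of $\chi(\gamma)\gamma$ is positive.

Then $\sigma_\chi(\gamma)$ maps each of two disjoint closed disks into its own interior, and so does every $C^0$-close map. But $\sigma_{\chi'}(\gamma)$ has an attracting orbit of period two with dense basin. For any conjugate, both disks would have to contain that orbit.
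\end{proof}

\begin{lemma}\label{finite}
A $C^0$ limit of conjugates of $\sigma$ has infinite image.
\end{lemma}

\begin{proof}
Suppose not. The kernel of the limit contains a finite index subgroup $H$ of the level $3$ congruence subgroup of $SL(2,\Z)$, acting on the coordinates $x_0,x_1$. The group $H$ is torsion-free, and its parabolic elements are unipotent. It fixes $Z=\{x_0=x_1=0\}\cong S^{n-2}$ pointwise. Let $\Sigma=H\backslash\widetilde\Sigma$ be the hyperbolic surface of $H$ with its cusps cut off, and consider the sphere bundle $E=H\backslash(\widetilde\Sigma\times S^n)$.

The monodromy of each boundary circle $\partial_i$ fixes a ray $v_i$ of the $(x_0,x_1)$-plane. It therefore fixes the join $D_i=Z*v_i$ pointwise. This gives an $n$-cycle in $E$,
$$C=(\Sigma\times Z)\cup\bigcup_i(\partial_i\times D_i).$$

The bundle of rays of the $(x_0,x_1)$-plane double covers the unit tangent bundle of $\Sigma$, and the $v_i$ correspond to vectors normal to $\partial\Sigma$. By Poincar\'e--Hopf, the $v_i$ extend to a section $s$ outside a small disk, around which $s$ winds $\kappa$ times. Here $2\kappa$ is, up to sign, the Euler characteristic of $\Sigma$, so $\kappa\ne0$. The $(n+1)$-chain swept out by the joins $Z*s(y)$ shows that $C$ is homologous to $\pm\kappa$ times a fibre.

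Take a compactly supported continuous $\theta\ge0$ on $\widetilde\Sigma$ with $\sum_{\gamma\in H}\theta(\gamma y)=1$. Take a conjugating map $g:S^n\to S^n\subset\R^{n+1}$ far out in the sequence. The sum
$$\sum_{\gamma\in H}\theta(\gamma y)\,g(\gamma x)$$
is $H$-invariant. For $y$ in a given compact set it is uniformly close to $g(x)$, since only finitely many $\gamma$ contribute and each $g\gamma g^{-1}$ is close to $\id$. Dividing by its norm gives a map $E\to S^n$ of degree $\pm1$ on the fibres, hence of degree $\pm\kappa$ on $C$.

On $C$, however, this map is close to $(y,x)\mapsto g(x)$. That map is not onto, since its image is $g(\bigcup D_i)$. So the degree on $C$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A $C^0$ limit of conjugates of $\sigma$ has a $P$-fixed point by compactness, and infinite image by Lemma \ref{finite}. By Proposition \ref{sphere} it is conjugate to some $\sigma_\chi$, and $\chi=1$ by Lemma \ref{sign}.

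For openness, let $U_0$ be the kernel of the derivative action of $P$ on $T_{e_0}S^n=\R^n$. It is a lattice in $(\R^n)^*$, so $\mathrm{Hom}_P(U_0,\R^n)=0$. Also $H^1(P/U_0,\R^n)=0$ by (M). Hence $H^1(P,\R^n)=0$, and by (S) every $C^1$-close action has a $P$-fixed point.

Such an action has infinite image, since some element still maps a closed disk into its interior. So it is conjugate to some $\sigma_\chi$. There are only finitely many characters, and Lemma \ref{sign} gives $\chi=1$ when the action is close enough.
\end{proof}

The plan of linearizing $L$ and recognizing the projective germs of $U$ comes from \cite{Ze}. The finiteness argument for $Y$ replaces the study made there of the boundary of the linearization domain. Proposition \ref{sphere} is also contained in the classification of Brown, Rodriguez Hertz and Wang \cite{BRW}, which is proved by measure rigidity. Limits with finite image are not discussed in \cite{Ze}, and they lie outside that classification. Lemma \ref{finite} excludes them.

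\end{document}
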